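\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\m{\mathbb}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Uniformization of Singular Godeaux Surfaces\\
and Eight Explicit Quaternionic Fake Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the fake quadric constructed by Rito as a $\m Z/2\times\m Z/4$ cover of a singular Godeaux surface is uniformized by the bidisk. The same holds for all eight fake quadrics whose equations were computed by Borisov and Rito. We also determine their lattices, which come from the quaternion algebra over $\m Q(\sqrt5)$ ramified at $2$ and $\sqrt5$. The proof shows that exactly two surfaces in the Dias--Rito family $\mathcal M_2^1$ have singular set $2\mathsf A_1+2\mathsf A_3$ and admit such a cover, and it gives short equations for both.
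\end{abstract}

\section{Introduction}

A \emph{fake quadric} is a minimal complex surface of general type with $K^2=8$ and $p_g=q=0$. It is \emph{quaternionic} if it is the quotient of the bidisk $\m H^2=\m H\times\m H$ by an irreducible lattice. Quaternionic examples go back to Shavel \cite{Sh}, and Linowitz, Stover and Voight \cite{LSV} listed the commensurability classes in which they can occur.

Let $G=\m Z/2\times\m Z/4$. D\v zambi\'c and Roulleau \cite{DzRo} observed that a $G$-action on a quaternionic fake quadric would produce a numerical Godeaux surface with singular set $2\mathsf A_1+2\mathsf A_3$. Rito \cite{Ri} found two Godeaux surfaces with these singularities by a computer search in the family $\mathcal M_2^1$ of \cite{DR}. He proved that one of them has a $G$-cover which is a fake quadric and is not a quotient of a product of curves. Borisov and Rito \cite{BR1} then obtained four such covers of each surface, computed their equations, and showed that they are rigid and pairwise non-isomorphic.

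Both papers leave open whether these fake quadrics are uniformized by the bidisk. The invariants do not decide this, since Szab\'o \cite{Sz} has constructed a fake quadric which is not a bidisk quotient. Neither do the singularities: Borisov and Rito \cite{BR2} have found another $\m Z/2$-Godeaux surface with singular set $2\mathsf A_1+2\mathsf A_3$ which is covered by a fake quadric with finite fundamental group.

We show that \emph{the eight fake quadrics of \cite{Ri,BR1} are quaternionic}, and we determine their lattices (Theorem~\ref{main}). We also show that they are the only fake quadrics which this construction can produce from $\mathcal M_2^1$.

The proof has two parts. In Sections \ref{sec:adm}--\ref{sec:two} we prove that $\mathcal M_2^1$ contains at most two Godeaux surfaces with the required singularities and cover. As in \cite{BR1}, we study squares of sections twisted by $2$-torsion classes. Here we expand them along the canonical curve, and this determines the equations of the surface. In Section~\ref{sec:arith} we construct two non-isomorphic bidisk quotients with the same properties. The first comes from a fake quadric of \cite{DzRo}. Both have an $\mathfrak S_3$-cover, which forces them to lie in $\mathcal M_2^1$.

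We rely on the structure theorem of \cite{DR}, recalled as Theorem~\ref{DR}. All other calculations are expansions of polynomials and power series displayed in the text.

\subsubsection*{Notation}

A Godeaux surface $X$ is always taken in its canonical model. If its torsion group is $\m Z/2=\langle\eta\rangle$, we write $Y\to X$ for the \'etale double cover, $\sigma$ for its involution and $\mathcal R=\bigoplus\mathcal R_n$ for the canonical ring of $Y$. The section $x$ spans $\mathcal R_1$, and $\xi=x^2$. The curve $C\subset Y$ is defined by $x=0$, and $\bar C\in|K_X+\eta|$ is its image. The group of Weil divisor classes is denoted by $\Cl$.

\section{Admissible Godeaux surfaces}\label{sec:adm}

\begin{definition}
A $\m Z/2$-Godeaux surface $X$ is admissible if it has singular set $2\mathsf A_1+2\mathsf A_3$ and $X=S/G$, where $G$ acts on a fake quadric $S$ with isolated fixed points.
\end{definition}

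We divide the singular set into three \emph{blocks}: the pair of nodes, and each of the two $\mathsf A_3$ points. The resolution of $X$ has $b_2=9$, so $b_2(X)=1$.

\begin{lemma}\label{basic}
Let $X$ be admissible.
\begin{enumerate}
\item[(a)] $\Cl(X)=\m ZK_X\oplus\mathcal T$, where $\mathcal T=G^*\oplus\langle\eta\rangle$.
\item[(b)] Each nonzero element of $\mathcal T[2]/\langle\eta\rangle\cong(\m Z/2)^2$ is Cartier on one block and at no point of the other two. Different elements give different blocks.
\item[(c)] The only curve of canonical degree $1$ on $X$ is $\bar C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the holomorphic Lefschetz formula, each involution in $G$ fixes four points of $S$ and each element of order $4$ fixes two. So the $\mathsf A_3$ points correspond to the two cyclic subgroups of order $4$, and the nodes to the two involutions which are not squares. In particular $\eta\notin G^*$. The torsion subgroup of $\Cl(X)/\langle\eta\rangle$ is isotropic in the sum of the local class groups, which has order $64$. It therefore equals $G^*$. Since $K_X^2=b_2(X)=1$, we get (a) and (b).

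Let $Z=S\times_XY$. If $\omega\ne0$ were a holomorphic $1$-form on $Z$ and an eigenvector for $G\times\langle\sigma\rangle$, then $i\omega\wedge\bar\omega$ would give a nonzero class of square zero in $H^2(X,\m R)$. Hence $q(Z)=0$ and $p_g(Z)=1$. With (a), this gives (c).
\end{proof}

We denote by $\epsilon$ the element in (b) which is Cartier at the nodes. The \emph{weight} of a $2$-torsion class is the number of points where it is not Cartier, each $\mathsf A_3$ point being counted twice. A class of weight $w$ has correction term $-w/4$ in the Riemann--Roch formula \cite{Re}.

\section{A normal form for the family $\mathcal M_2^1$}

The following is contained in \cite[Section 2 and Theorems 4, 6]{DR}, which builds on Catanese--Debarre \cite{CD}.

\begin{theorem}[Dias--Rito]\label{DR}
Let $X$ be a $\m Z/2$-Godeaux surface. The bicanonical map $(\xi:y_1:y_2:y_3)$ of $Y$ is finite and birational onto an octic. As a module over $\m C[x,y_1,y_2,y_3]$, the ring $\mathcal R$ is generated by $1$, by $z_1,\dots,z_4$ of degree $3$ and by $z_5$ of degree $4$. The involution $\sigma$ fixes $y_2,z_2,z_4$ and negates the other variables. The relations are generated by the following eigenvectors of $\sigma$: a relation $Q_0+xz_1$, the four entries of
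\[
\alpha\cdot(z_1,z_3,z_2,z_4)^T+x\,(z_5+q_1,q_2,q_3,q_4)^T,
\]
and a relation of degree $8$ congruent to $Q_0z_5$ modulo $x$. Here $Q_0$ and the $q_i$ are quadrics in $\xi,y_1,y_2,y_3$, and $\alpha$ is one of
\[
\alpha_1=\left(\begin{smallmatrix}d^2y_3&y_1&y_2&0\\y_1&y_3&c\xi&y_2\\y_2&c\xi&-y_3&y_1\\0&y_2&y_1&-d^2y_3\end{smallmatrix}\right),\quad
\alpha_2=\left(\begin{smallmatrix}y_3&ey_1&y_2&0\\ey_1&y_1&\xi&y_2\\y_2&\xi&-y_1&ey_1\\0&y_2&ey_1&-y_3\end{smallmatrix}\right),\quad
\alpha_3=\left(\begin{smallmatrix}y_3&y_1&y_2&0\\y_1&0&\xi&y_2\\y_2&\xi&0&y_1\\0&y_2&y_1&-y_3\end{smallmatrix}\right),
\]
with $c,d,e\in\m C$. The family $\mathcal M_2^1$ is the case $\alpha=\alpha_2$, in which $Q_0=e^2y_1^2-y_2^2-y_1y_3$.
\end{theorem}

\begin{proposition}\label{normal}
Let $X\in\mathcal M_2^1$. The generators $y_i,z_i$ can be replaced by $P,b,R$ of degree $2$, by $U,V,M,N$ of degree $3$ and by $T$ of degree $4$, so that $\sigma$ fixes $b,V,M$, negates the others, and
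\begin{align}
xU&=Q:=PR-b^2+kb\xi,\label{R0}\\
PM-\xi N&=aU,\label{R1}\\
\xi M+PN&=bV,\label{R2}\\
bN-RV&=xF,\label{R3}\\
RU-bM&=xT,\label{R4}\\
UN-VM&=\xi h.\label{R5}
\end{align}
Here $a=b-2s\xi$, $\Theta=P^2+\xi^2$,
\[
F=R^2-f_1PR+f_2\Theta-b\varphi,\qquad h=-2sf_2P^2+f_1x(2sU-N)-b\psi,
\]
$\varphi=\varphi_1b+\varphi_2\xi$, $\psi=\psi_1b+\psi_2\xi$, and $s,k,f_i,\varphi_i,\psi_i$ are constants.
\end{proposition}

\begin{proof}
\textbf{Step 1: The linear relations.}
Put
\begin{gather*}
P=y_1,\quad b=y_2+e\xi,\quad R=e^2y_1-y_3,\\
U=-z_1,\quad V=z_4,\quad M=ez_4-z_2,\quad N=-z_3-ez_1.
\end{gather*}
We obtain \eqref{R0}--\eqref{R4} with $s=0$, a suitable $T$ and some invariant quadric $F$, up to three error terms. These are a multiple of $\xi^2$ in \eqref{R0}, $x$ times an invariant quadric in \eqref{R1}, and $x$ times an anti-invariant quadric in \eqref{R2}. We remove the following monomials from left to right, by adding to each variable a multiple of the entry below it:
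\[
\begin{array}{l|ccccccccc}
\text{relation}&\eqref{R0}&\eqref{R1}&\eqref{R2}&\eqref{R2}&\eqref{R2}&\eqref{R1}&\eqref{R1}&\eqref{R1}&\eqref{R2}\\
\text{monomial}&\xi^2&P^2&R\xi&Rb&P\xi&PR&b^2&b\xi&Pb\\\hline
\text{variable}&U&M&M&V&N&s&U&N&V\\
\text{shift}&x\xi&xP&xR&xR&x\xi&1&xb&xb&xP
\end{array}
\]
Only a term $x(\nu R^2+\nu'\xi^2)$ on the right of \eqref{R1} remains.

\step{Step 2: Products.}
Multiply \eqref{R0} by $V,N,M$, apply the other relations and divide by $x$:
\begin{align}
UV&=-PF-xb(M-kV),\label{UV}\\
UN&=-bF-xRM+kxbN,\label{UN}\\
UM&=bT+xR(N-2sU)+kxbM+R(\nu R^2+\nu'\xi^2).\label{UM}
\end{align}
The curve $C$ maps finitely onto the conic $PR=b^2$. At a point of $C$ with $P=b=0$ we have $U=0$ by \eqref{R4}, so \eqref{UM} gives $\nu=0$. Next,
\[
P(UN-VM)=\xi(2sUV-UM-VN-\nu'x^3V).
\]
Since $\xi,P$ is a regular sequence, \eqref{R5} holds with $h$ invariant. Thus $h=h_2+h_0xN$, where $h_2$ is an invariant quadric and $h_0\in\m C$.

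On $C$ put $P=1$ and $b=r$. Then $M=rU$, $N=rV$, $UV=-F$, and $r(U^2+V^2)=-2sF-h$ is an even polynomial in $r$. Hence $U^2+V^2=0$ at $r=0$. As $K_Y$ is ample and Cartier, the generators of odd degree have no common zero. So the coefficient $f_2$ of $P^2$ in $F$ is not zero.

\step{Step 3: A relation of degree $7$.}
Multiplying \eqref{R3} by $M$ and using \eqref{R5} and \eqref{UN}, we find
\[
(F-R^2)M-xRh\in b\mathcal R.
\]
This has degree $7$, so it is a linear consequence of \eqref{R0}--\eqref{R4}. Set $b=0$, $x=1$ and eliminate $U,M,T$. The remaining relations are $\Theta N=2sPR-\nu'$ and $RV=-F$. Hence there is $l\in\m C[P,R]$ with
\[
(F-R^2)P+h_0R=l\,(P^2+1),\qquad Rh_2=l\,(\nu'-2sPR).
\]
The first equation gives $F=R^2-f_1PR+f_2\Theta$ modulo $b$, with $h_0=-f_1$ and $l=f_2P-f_1R$. Since $f_2\ne0$, the second gives $\nu'=0$ and $h_2=-2sPl$ modulo $b$.
\end{proof}

We record some consequences. From \eqref{R1}, \eqref{R2} and \eqref{R5},
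\begin{equation}\label{hh}
\begin{gathered}
Ph=2sUV-UM-VN,\qquad bh=2sUN-M^2-N^2,\\
\Theta h=2sPUV-aU^2-bV^2 .
\end{gathered}
\end{equation}
Together with \eqref{R3} and \eqref{UM} these give
\begin{align*}
b(U^2+V^2)&=2s(PUV+Q^2)-\Theta h,\\
b(M^2-RT)&=x(F-R^2)(2sU-N)+(PR-b^2)h+kxbRM.
\end{align*}
Substitute \eqref{UV} and $\Theta N=bPV-\xi aU$, and divide by $b$. With $\kappa=k\xi-b$ we get
\begin{align}
U^2+V^2&=2s\big(\kappa(2xU-b\kappa)-xP(M-kV)+(\varphi-f_1\kappa)P^2\big)+f_1x(PV-\xi U)+\Theta\psi,\label{sq}\\
M^2-RT&=x\big(kRM+(f_1\kappa-\varphi)(2sU-N)+f_2(\xi U-PV)-\psi U\big)-k\xi h.\label{MM}
\end{align}

\step{The canonical curve.}
Put $P=1$, $b=r$ and $u_\pm=U\pm V$. By \eqref{UV} and \eqref{sq},
\begin{equation}\label{ribbon}
u_\pm^2\equiv\mp2g(\pm r)\pmod x,\qquad u_+^2\equiv-2g(r)-x\ell(r)U\pmod{\xi,\,xu_+},
\end{equation}
where
\[
g=(r+s)\big(r^3-(f_1+\varphi_1)r\big)-\tfrac12\psi_1r+f_2,\qquad \ell=2(r+s)(3r+k)-f_1 .
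\]
The polynomials $g(r)$ and $g(-r)$ are coprime, since all generators of odd degree would vanish over a common root.

We regard polynomials in $r$ as binary forms of the appropriate degree. By \eqref{UM}, $T=U^2$ on $C$. So, modulo $x$, an element of even degree is uniquely $H_0(r)+H_1(r)u_+u_-$, and one of odd degree is uniquely $l_+(r)u_++l_-(r)u_-$. In particular $C$ is the double cover of the conic branched over the eight roots of $g(r)g(-r)$.

Fix a point $p\in C$ over $r=\infty$. It is a smooth point of $C$, hence of $Y$. Near $p$ we put $R=1$, and then $x,b$ are local coordinates. At $p$ we have $U=V=0$, $MN=-1$ and $T=M^2$.

\section{The $2$-divisibility relations}

Until the end of Section~\ref{sec:two}, the surface $X\in\mathcal M_2^1$ is admissible. Let $X^\circ$ be the complement of small neighbourhoods of its singular points. We identify $\mathcal T[2]$ with $H^1(X^\circ,\m F_2)$. Since $\eta$ is trivial on $\partial X^\circ$, the cup product $\eta^3\delta\in\m F_2$ is defined for $\delta\in\mathcal T[2]$. We call $\delta$ \emph{even} or \emph{odd} according as it is $0$ or $1$.

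\begin{lemma}\label{parity}
The class $\eta$ is even. Let $\delta\in\mathcal T[2]$, $\delta\ne0,\eta$.
\begin{enumerate}
\item[(a)] If $\delta$ is even, its pullback to $Y$ is $\gamma+\sigma\gamma$ for some $\gamma\in\Cl(Y)[2]$ of weight $4$.
\item[(b)] If $\delta$ is odd, then $2K_X+\delta$ or $2K_X+\delta+\eta$ has a section $d$ with
\[
d^2=b^2-\rho^2P^2+c\,xU+\beta b\xi+\beta'\xi^2,\qquad \rho\ne0,\quad c\in\{0,4\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Cohomology has coefficients in $\m F_2$. We have $e(X^\circ)=-1$ and $h^1(X^\circ)=3$, and $H^1(X^\circ)\to H^1(\partial X^\circ)=\m F_2^4$ has rank $2$. The sequence of the pair and duality give $h^3(X^\circ)=4$ and $h^2(X^\circ)=5$. So the image $H$ of $H^2(X^\circ,\partial X^\circ)\to H^2(X^\circ)$ has dimension $3$.

The cup product is nondegenerate on $H$, and $K=K_X$ is characteristic with $K^2=1$. For every $\delta$ we have $(\eta\delta)^2=0$, because $\eta^2$ and $\delta^2$ are reductions of integral torsion classes. Thus $\eta$ is even, and $\eta^2,\eta\delta$ lie in the symplectic plane $K^\perp\subset H$. Moreover $\eta^2\ne0$, since $\eta\notin2\mathcal T$.

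(a) Here $\eta\delta\in\langle\eta^2\rangle$, so after adding $\eta$ to $\delta$ if necessary, $\eta\delta=0$. By the Gysin sequence, $\delta$ is the transfer of some $\gamma\in\Cl(Y)[2]$. Over each point where $\delta$ is not Cartier, $\gamma$ fails to be Cartier at exactly one point. These points contribute $4$ to the weight. Over the third block $\gamma$ contributes $0$ or $4$, by integrality in Riemann--Roch. Adding the pullback of another element of $\mathcal T[2]$ makes this contribution $0$.

(b) The function $r^2$ defines a double cover $\bar C\to\m P^1$ ramified over $0$ and $\infty$. Let $\lambda$ be the loop lying over a general arc from $0$ to $\infty$. A branch of $r$ trivializes $C\to\bar C$ off $\lambda$ and jumps across $\lambda$, so $\lambda=\eta\cap[\bar C]$. The class of $\bar C$ is $K+\eta^2$. Therefore $\eta^3\delta$ is the monodromy of $\delta$ along $\lambda$.

By Riemann--Roch there are nonzero sections $d$ of $2K_X+\delta$ and $d'$ of $2K_X+\delta+\eta$. By Lemma~\ref{basic}(c) they do not vanish on $\bar C$. Write $d^2\equiv f(P,R)$ modulo $x$, with $f$ a quadratic form. The cover defined by $\delta+\eta$ extracts a square root of $d^2/P^2$. A small perturbation of $\lambda$ maps to a loop in $\m P^1$ which follows the arc in both directions and turns once around each end. So exactly one of $P,R$ divides $f$, and it is a simple factor. The same holds for $d'$.

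Now $dd'$ is anti-invariant, so on $C$ it is a combination of $T,bP,bR$. If it vanishes over $r=0$, then $T$ does not occur and it also vanishes over $r=\infty$. Hence $d$ and $d'$ cannot both have the factor $R$, and we may assume $f=P(R-\rho^2P)$ with $\rho\neq0$.

This gives the stated expression, up to a multiple of $xN$. That multiple is zero, because $d^2$ is a square at $p$ and has no linear term there. By \eqref{R4} the quadratic term at $p$ is $b^2+c(bxM+\xi M^2)$, which is a square only if $c\in\{0,4\}$.
\end{proof}

\begin{lemma}\label{plane}
Let $\gamma\in\Cl(Y)[2]$ have weight $4$, with $\sigma\gamma\ne\gamma$. Then $K_Y+\gamma$ has a section $v$ such that
\[
v^2=\pi:=R-(r_1-r_2)b-r_1r_2P-\tfrac12(r_1^2-r_2^2)\xi,
\]
where $r_1\ne r_2$ are roots of $g$. On $C$ this restricts to $\pi_0=(r-r_1)(r+r_2)$.
\end{lemma}

\begin{proof}
Riemann--Roch and Kawamata--Viehweg vanishing give $h^0(K_Y+\gamma)\ge1$ and $h^0(2K_Y+\gamma)=3$. Two independent sections of $K_Y+\gamma$ would give a quadric containing the octic, so there is only one, $v$. Put $\pi=v^2$. It is not a multiple of $\xi$, so its restriction $\pi_0$ to $C$ is a nonzero binary quadratic form.

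Let $I\subset\mathcal R$ be the ideal of the divisor of $v$. Then $I^2\subset(\pi)$, and $x$ is not a zero divisor modulo $I$. The image $\Sigma$ of $I_3$ modulo $x$ has dimension $2$. For $l_+u_++l_-u_-\in\Sigma$, the form $\pi_0$ divides $l_+l_-$. After applying $\sigma$ if necessary, this leaves two cases:
\[
\text{(i)}\ \ \Sigma=\langle U+V,\,M+N\rangle,\qquad
\text{(ii)}\ \ \Sigma=\langle l_+u_+,\,l_-u_-\rangle\ \text{ with }\ l_+l_-=\pi_0 .
\]

Suppose that $l_+,l_-$ are proportional in (ii), and lift the generators of $\Sigma$ to $ve_\pm\in I_3$. On $C$ the sections $e_\pm^2$ are proportional to $g(\pm r)$ and have no common zero. So $\gamma$ is Cartier along $C$, and $v$ cuts on $C$ a fibre of the map to the conic. Then $\gamma+\sigma\gamma$ is trivial on $C$. The ample curve $C$ would have disconnected preimage in the associated double cover, which is impossible.

In the remaining cases we have the following rule: \emph{if $J$ is a quadric, $z\in\mathcal R_3$ and $J+xz\in I$, then $z\in\Sigma+\m CU$ modulo $x$.} Indeed $\pi_0$ divides $J\Sigma$ on $C$, hence divides $J$. By \eqref{R0}, $J\in(\pi)+\m CxU+\xi\mathcal R_2$, and we can divide by $x$.

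In case (i), $U+V$ and $M+N$ lie in $x\mathcal R_2+I$. Adding \eqref{R1} and \eqref{R2} and dividing by $x$ gives $J+x(M-N+2sU)\in I$ for a quadric $J$. This contradicts the rule.

So we are in case (ii). As $\pi_0$ divides $l_\pm^2g(\pm r)$, we can take $l_-=r-r_1$ and $l_+=r+r_2$ with $g(r_i)=0$. Put $t=r_1+r_2$ and $w=(r_1-r_2)/2$. Modulo $x\mathcal R_2+I$ we have $M\equiv wU-\frac t2V$ and $N\equiv wV-\frac t2U$. Substitute these in the combination $\frac t2\eqref{R1}+w\eqref{R2}-\eqref{R3}$. The coefficient of $U$ is a multiple of $\xi$, and that of $V$ is
\[
R-2wb-r_1r_2P-tw\xi=\pi+\beta\xi
\]
for some constant $\beta$. Thus $J+\beta xV\in I$ for a quadric $J$, and the rule gives $\beta=0$. Finally, $r_1=r_2$ would give $\sigma\pi=-\pi$, hence $\sigma\gamma=\gamma$.
\end{proof}

\begin{lemma}
Exactly two elements $\delta_1,\delta_2$ of $\mathcal T[2]/\langle\eta\rangle$ are odd.
\end{lemma}

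\begin{proof}
Otherwise all are even. Apply Lemma~\ref{parity}(a) to the two classes which are not Cartier at a given $\mathsf A_3$ point. Using $\sigma$, we can arrange that the resulting $\gamma_1,\gamma_2$ fail to be Cartier at the same preimage of this point. Then Lemma~\ref{plane} applies to $\gamma_1$, $\gamma_2$ and $\gamma_1+\gamma_2$.

The product of the three sections $v$ lies in $\mathcal R_3$, and its square on $C$ is a polynomial in $r$. This polynomial is therefore $l^2g(r)$ or $l^2g(-r)$, with $l$ linear. But three of its roots are roots of $g(r)$ and three are roots of $g(-r)$, a contradiction.
\end{proof}

\section{Reduction to a $2$-parameter family}

We put $\delta_3=\delta_1+\delta_2$. For $i=1,2$, let $d_i,\rho_i,c_i$ be given by Lemma~\ref{parity}(b), and put $E_i=d_i^2$. Let $v,\pi,r_1,r_2$ be attached to $\delta_3$ by Lemmas \ref{parity}(a) and \ref{plane}. Since $g(r)$ and $g(-r)$ are coprime, we can write
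\[
r_1+r_2=t\ne0,\qquad r_1r_2=qt\ne0 .
\]

\begin{proposition}\label{family}
We have $qt(t+1)(t-4q)\ne0$. After rescaling the generators and ordering $\delta_1,\delta_2$,
\begin{equation}\label{fam}
\begin{gathered}
a=b-2\xi,\qquad k=-t-2q,\qquad h=2qt^2(ab-P^2),\qquad F=R^2+qt^2\Theta-b\varphi,\\
\varphi=t(t-q)\,b+\tfrac t2\big((t-2q)^2-t-8q\big)\xi ,
\end{gathered}
\end{equation}
and
\[
E_1=ab-P^2,\qquad E_2=4xU+b^2-t^2P^2-2kb\xi+4q(q-t)\xi^2 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: First order along $C$.}
The product $d_1d_2\,v\,\sigma v$ lies in $\mathcal R_6$, so $-E_1E_2\,\pi\,\sigma\pi=H^2$ with $H\in\mathcal R_6$. For $P=1$ this reads
\begin{equation}\label{prod}
H^2\equiv\big(\pi_0(r)+xU\big)\big(\pi_0(-r)+xU\big)\prod_{i=1}^2(r^2-\rho_i^2+c_ixU)\pmod\xi .
\end{equation}
On $C$, the element $H$ is either a polynomial in $r$ or a constant multiple of $u_+u_-$.

In the first case we may assume $\rho_i=r_i$, because $r_1^2\ne r_2^2$. At a point of $C$ over $r_i$ the function $U$ is a unit, and $H$ lies in the ideal of the regular sequence $r-r_i,\,x$. Taking leading forms, we see that
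\[
\big(t(r-r_i)+Ux\big)\big(2r_i(r-r_i)+c_iUx\big)
\]
is a square. So $c_i=2r_i/t$ and $c_1+c_2=2$, which is impossible.

Hence we are in the second case, and we can choose the signs of the $\rho_i$ so that $g=(r-r_1)(r-r_2)(r-\rho_1)(r-\rho_2)$. By \eqref{ribbon}, $H^2\equiv g(-r)\big(g(r)+\frac12x\ell U\big)$ modulo $(\xi,xu_+)$. The ring $\mathcal R/(P-1,x,u_+)$ is free over $\m C[r]/(g)$, and $U$ is a unit in it. Comparing with \eqref{prod}, we see that at the roots of $g$ the function $\ell/g$ has the same principal parts as $2/\pi_0(r)+2/\pi_0(-r)+\sum2c_i/(r^2-\rho_i^2)$. Thus, whether or not the roots are distinct,
\[
\frac\ell g=\frac{2/t}{r-r_1}+\frac{2/t}{r-r_2}+\frac{c_1/\rho_1}{r-\rho_1}+\frac{c_2/\rho_2}{r-\rho_2}.
\]

At infinity $\ell/g=6r^{-2}+\cdots$. So $c_1+c_2=4$, say $c_1=0$ and $c_2=4$, and then $\rho_2=-t$. The roots of $g$ add up to $-s$, so $\rho_1=-s$. We rescale $b,R,U,V,M,N,T$ with weights $1,2,2,2,3,3,4$ to make $s=1$. Then $t\ne-1$, because $\rho_1+\rho_2\ne0$. Comparing coefficients in $g$ and $\ell$ gives
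\[
f_1=0,\qquad k=-t-2q,\qquad \varphi_1=t(t-q),\qquad f_2=qt^2,\qquad\psi_1=-2qt^2 .
\]

\step{Step 2: The section $E_1$.}
At $p$, give $x$ and $b$ the weights $1$ and $2$. By \eqref{R0}, \eqref{UN} and \eqref{hh}, modulo terms of weight at least $6$,
\[
N^2\Theta\equiv\xi(b+xM)^2+\xi^2N^2\equiv2x^3M(b-\xi).
\]
Write $E_1=(b-\beta\xi)^2+\beta'\xi^2-\Theta$. This is a square at $p$. The terms of weight $4$ give $\beta'=0$, and those of weight $5$ give $\beta=1$. So $E_1=ab-P^2$.

Now $h=2qt^2E_1-\nu b\xi$ for a constant $\nu$. Put $E_3=U^2+2qt^2b\Theta$. The last relation in \eqref{hh} gives
\begin{equation}\label{E3}
(bV-PU)^2-\nu b^2\xi\Theta=-E_1E_3 .
\end{equation}
Take $P=1$ and work near a point of $C$ with $r=-1$, where $x,b,U,V$ embed $Y$. The equation $E_1=0$ determines $b$ as a function of $x$. If $\nu\ne0$, then \eqref{E3} splits there into two distinct equations $bV-U=\pm bx\sqrt{\nu\Theta}$. On each of them \eqref{sq} determines $U$ as a function of $x$, since for $x=0$ it reads $2U^2=g(1)\ne0$. The divisor of $E_1=d_1^2$ would then be reduced near this point. Hence $\nu=0$.

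\step{Step 3: The section $E_2$.}
Now let $O(n)$ refer to the usual order at $p$. Write
\[
E_2=4xU+b^2-t^2P^2+\beta b\xi+\beta'\xi^2,\qquad z=b+2xM-k\xi .
\]
By \eqref{R4} and \eqref{MM}, $E_2=z^2+(\beta+2k)b\xi+\mathcal E+O(6)$, where
\[
\mathcal E=(\beta'-k^2)\xi^2-t^2P^2-4x^3\varphi N+4(2\varphi_1+\psi_1)x^3bU=O(4).
\]
As $E_2$ is a square, $\beta=-2k$ and $\mathcal E=O(6)$ on the curve $z=0$.

On this curve $\tau=\xi/b$ is a local parameter. Up to factors $1+O(\tau^2)$ we have
\begin{gather*}
xM=-\tfrac b2(1-k\tau),\qquad \xi T=\tfrac{b^2}4,\qquad xU=-\tfrac{b^2}4(1-2k\tau),\\
P=\tfrac{b^2}4(3-2k\tau),\qquad xN=2\tau(1-k\tau),\qquad b^4=-16\xi^2(1-4\tau).
\end{gather*}
These follow in turn from $z=0$, \eqref{MM}, \eqref{R4}, \eqref{R0}, \eqref{UN} and the second relation in \eqref{hh}. Therefore
\[
\mathcal E/\xi^2=\beta'-k^2+9t^2-8\varphi_1+\big(8k\varphi_1+32\varphi_1+16\psi_1-12t^2(k+3)-8\varphi_2\big)\tau+O(\tau^2).
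\]
Both coefficients vanish. This gives $\beta'=4q(q-t)$ and the stated value of $\varphi_2$.
\end{proof}

We can now write down the octic. Put $\Delta=\Theta R-b^2P$. Solving \eqref{R0}--\eqref{R3} for $U,V,M,N$ and substituting in \eqref{R5} gives $\Phi=0$, where
\begin{equation}\label{octic}
b\,\Phi=\xi\Delta^2h+\Delta Q(aRQ+bPF)-(abQ+\Theta F)\big(aQ(PR-b^2)-\xi^2bF\big).
\end{equation}
The right side vanishes for $b=0$ and equals $bQ^4$ for $\xi=0$. So $\Phi$ is a nonzero form of degree $8$, and it defines the bicanonical image. Since $Y$ is its normalization, the pair $(t,q)$ determines $X$.

\section{The two surfaces with singular set $2\mathsf A_1+2\mathsf A_3$}\label{sec:two}

\begin{proposition}\label{two}
Either $(t,q)=(5,-1)$ and $\epsilon$ is even, or $(t,q)=(-\frac53,-\frac83)$ and $\epsilon$ is odd.
\end{proposition}

\begin{proof}
Let $\mathcal B_i$ be the block on which $\delta_i$ is Cartier. Two of the blocks are $\mathsf A_3$ points. We find the condition imposed by each, using the following fact. If two Weil divisors have local classes of order at most $2$, then their local intersection number is an integer, except at a node where neither is Cartier.

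\step{Step 1: The block $\mathcal B_1$.}
Suppose that $\mathcal B_1$ is an $\mathsf A_3$ point. Then the divisors of $v$ and $d_2$ on $Y$ have integral local intersection numbers. By the projection formula, each isolated solution of $\Phi=\pi=E_2=0$ in $\m P^3$ has multiplicity divisible by $4$.

Put $\omega=(r_1-r_2)/t$ and $\Omega=\omega^2=1-4q/t\ne0$. On the plane $\pi=0$,
\[
E_2=-(t\omega P-b-2q\xi)\big(t\omega P-3b-2(t-q)\xi\big).
\]
The second line is parametrized by
\[
\xi=1,\quad P=\omega(3\mu-1),\quad b=\tfrac t2(2\Omega\mu-\Omega-1),\quad R=\tfrac{t^2}4\omega\big((3+\Omega)\mu-\Omega-1\big),
\]
and it meets the first at $\mu=0$. Substitution in \eqref{octic} gives $\Phi=\big(t^3\Omega^2\mu^2j(\mu)/16\big)^2$, where
\[
j=t\big((9-\Omega)^2\mu^2-2(\Omega^2+4\Omega+27)\mu+(1+\Omega)(9+\Omega)\big)-16\Omega(2\mu-1).
\]
So $j$ has no simple root in $\m P^1\setminus\{0\}$, and its discriminant vanishes. This discriminant is $2^{10}\Omega(t+1)/t$ times the left side of
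\begin{equation}\label{c1}
q^2-3qt-t^2+t-4q=0 .
\end{equation}

\step{Step 2: A plane model of the curve $d_1=0$.}
This curve $D\subset X$ is reduced and irreducible by Lemma~\ref{basic}(c). Put $x=1$ and $y=U-N$, so that $b$ and $y$ are regular functions on $X\setminus\bar C$. On $D$ we have $P^2=ab$ and $\Theta=(b-1)^2$, and $bV=PU$ by \eqref{E3}. Hence $U=(b-1)y$ and $M=Py$. Equation \eqref{sq} becomes
\[
\Psi:=(b-1)^3y^2-b^2Ly+bA=0,
\]
where
\[
L=(k-3)(b-1)+1,\qquad A=b(k-b)^2-ab\varphi+qt^2a(b-1)^2 .
\]

The curve $D$ meets $\bar C$ transversally at two points. At the one with $r=-1$, the function $b$ has a double pole. At the image of $p$ we have $b=1$, and $y$ has a triple pole. Thus $b$ has degree $2$ and $y\notin\m C(b)$. It follows that $D\setminus\bar C$ maps finitely and birationally onto the irreducible affine curve $\Psi=0$.

On $D$ we have
\begin{gather*}
E_2=4(b-1)y+H,\qquad H=b^2-t^2ab-2kb+4q(q-t),\\
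E_3=(b-1)^2(y^2+2qt^2b).
\end{gather*}

\step{Step 3: The block $\mathcal B_3$.}
Suppose that $\mathcal B_3$ is an $\mathsf A_3$ point. Then $E_2$ cuts an even cycle on $D$, so its norm to $\m C(b)$ is a square. The norm multiplied by $(b-1)^2$ is
\[
(b-1)^2H^2+4b^2LH+16b(b-1)A=J\cdot\big((1+t)b^2+(1-t-2q)b+2q\big)^2,
\]
where $J=\big((1-t)b-2(q-t)\big)^2+8qb$. The discriminant of $J$ is $64qt(1+q-t)$, so
\begin{equation}\label{c3}
t=q+1 .
\end{equation}

\step{Step 4: The block $\mathcal B_2$.}
Suppose that $\mathcal B_2$ is an $\mathsf A_3$ point. By \eqref{E3}, the divisor of $E_2E_3$ is twice a divisor with the same local classes as $\delta_3$. So it cuts an even cycle on $D$.

Parametrize the parabola $y^2+2qt^2b=0$ by $b=-2q\mu^2$, $y=2qt\mu$. On it
\[
\Psi=b^2n_1n_2,\qquad E_2=4qn_1\cdot\big((1+t)\mu^2+2\mu+1\big),
\]
where
\begin{align*}
n_1&=q(1-t)\mu^2-2q\mu+q-t,\\
n_2&=4q(1+t+qt)\mu^2+4q(2+t)\mu+4q+4qt-t^2 .
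\end{align*}
Since $4n_1(\mu)n_1(-\mu)=J$, the norm of $E_2E_3$ equals $n_2(\mu)n_2(-\mu)$ up to squares in $\m C(b)$. Hence $t=-2$ or $n_2$ has zero discriminant. This discriminant is $16qt(t-4q)(t+1)(q+1)$.

Suppose that $t=-2$ and $q\ne-1,-\frac12$. Then $n_2$ has two simple roots, which give points $(b_0,\pm y_0)$ with $b_0=(2q+2)/(2q+1)\ne0,1$. At one of them $E_2\ne0$, hence $n_1\ne0$. There $E_2E_3$ has a simple zero, a contradiction. Therefore
\begin{equation}\label{c2}
q=-1\qquad\text{or}\qquad(t,q)=(-2,-\tfrac12).
\end{equation}

\step{Step 5: Conclusion.}
Two of \eqref{c1}, \eqref{c3}, \eqref{c2} hold, and $q\ne0$, $t\ne0,-1$. The point $(-2,-\frac12)$ satisfies neither \eqref{c1} nor \eqref{c3}. If $q=-1$, then \eqref{c3} fails and \eqref{c1} gives $t=5$, so $\epsilon=\delta_3$. Otherwise \eqref{c1} and \eqref{c3} give $3q^2+8q=0$, and $\epsilon=\delta_2$.
\end{proof}

\section{Two quaternionic Godeaux surfaces}\label{sec:arith}

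We first give a criterion for belonging to $\mathcal M_2^1$.

\begin{lemma}\label{S3}
Let $X$ be admissible, and let $W\to X$ be the double cover defined by $\delta\in\mathcal T[2]$, $\delta\ne0,\eta$. Suppose that $W$ has a line bundle $\tau$ of order $3$ which is inverted by the covering involution. Then $X\in\mathcal M_2^1$.
\end{lemma}

\begin{proof}
The \'etale cover of $W$ defined by $\tau$ and $\eta$ is Galois over $X$, with group $\mathfrak S_3\times\m Z/2$. By Riemann--Roch there are nonzero sections $m$ of $K_W+\tau$ and $n$ of $K_W+\tau+\eta$. Let $\bar m,\bar n$ be their images under a transposition. Then $\mathcal R$ contains
\[
m\bar m,\qquad n\bar n,\qquad\theta=m\bar n+\bar mn,\qquad\zeta_i=m^{3-i}n^i+\bar m^{3-i}\bar n^i\quad(0\le i\le3),
\]
and these satisfy
\begin{equation}\label{apolar}
\theta\zeta_1=n\bar n\,\zeta_0+m\bar m\,\zeta_2,\qquad\theta\zeta_2=n\bar n\,\zeta_1+m\bar m\,\zeta_3 .
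\end{equation}

By Lemma~\ref{basic}(c), every member of $|2K_X|$ other than $2\bar C$ is reduced and irreducible. So the pullback of any member to $W$ contains at most three effective divisors of half its degree. The four divisors of $m,\bar m,n,\bar n$ are distinct. Hence $m\bar m$ and $n\bar n$ form a basis of $\langle\xi,y_2\rangle$.

The section $d=m\bar n-\bar mn$ of $2K_X+\delta+\eta$ satisfies $d^2=\theta^2-4m\bar mn\bar n$. It is nonzero because the octic lies on no quadric, and so it does not vanish on $\bar C$. Also $\theta\ne0$, because the divisor of $m\bar mn\bar n$ has a reduced component.

The first relation in \eqref{apolar} is invariant and does not involve $z_5$. It is therefore a constant multiple of the second row in Theorem~\ref{DR}. If this constant were zero, $x$ would divide $\zeta_0,\zeta_1,\zeta_2$. This is excluded by
\[
\zeta_0\zeta_2-\zeta_1^2=m\bar m\,d^2,\qquad\zeta_1\zeta_3-\zeta_2^2=n\bar n\,d^2 .
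\]
So the coefficients of $z_1$ and $z_3$ in that row are both multiples of $\theta$, and $\alpha\ne\alpha_1$.

Suppose that $\alpha=\alpha_3$. Then $\theta\in\m Cy_1$. Modulo $x$, we have $\zeta_1\in\m Cz_1$, and $\zeta_0,\zeta_2$ are independent. The second relation in \eqref{apolar} must then be a nonzero multiple of the third row plus a multiple of $x(Q_0+xz_1)$. Thus $\zeta_2\in\m Cz_4$ modulo $x$. The coefficient of $z_2$ in the first relation gives $n\bar n\in\m C\xi$, and that of $z_3$ in the second gives $m\bar m\in\m C\xi$. This contradicts their independence.
\end{proof}

We now define the lattices. For the arithmetic of quaternion orders, including strong approximation and the volume formula, we refer to \cite{Vo,Sh}.

Let $\m K=\m Q(\sqrt5)$, and let $B$ be the quaternion algebra over $\m K$ ramified exactly at the primes $(2)$ and $(\sqrt5)$. Let $\mathcal O$ be a maximal order, and $\mathcal O'\subset\mathcal O$ an Eichler order of level $(3)$. The two-sided primes $\mathfrak P,\mathfrak Q$ of $\mathcal O$ over $2,\sqrt5$ have residue fields $\m F_{16},\m F_{25}$.

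An isomorphism $B\otimes_{\m Q}\m R\cong M_2(\m R)^2$ embeds $\Aut_{\m Q}(B)$ in $\mathrm{PGL}_2(\m R)^2\rtimes\m Z/2$. Let $\mathcal G$ be the subgroup acting holomorphically on $\m H^2$. Its elements which are not $\m K$-linear exchange the two factors. The action on the residue fields at the ramified primes gives a homomorphism
\[
\phi\colon\mathcal G\longrightarrow\Aut(\m F_{25})\times\Aut(\m F_{16})=G .
\]

Let $\Lambda_0,\Lambda_2\subset\mathcal G$ be the stabilizers of $\mathcal O,\mathcal O'$. Let $\Gamma_0,\Gamma',\Gamma_1\subset\mathcal G$ be the images of the groups of elements of norm $1$ in $\mathcal O$, $\mathcal O'$, $1+\mathfrak P$, respectively.

The narrow class number of $\m K$ is $1$. By strong approximation, both stabilizers contain elements exchanging the factors, and their $\m K$-linear parts are generated over $\Gamma_0$ and $\Gamma'$ by Atkin--Lehner elements. It follows that $\phi$ identifies $\Lambda_0/\Gamma_0$ with $G$. It also maps $\Lambda_2$ onto $G$, and the kernel $\Gamma_2$ is the extension of $\Gamma'$ of index $2$ by an element of norm $3$.

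The subgroup $\Gamma_1$ is normal in $\Lambda_0$ and has index $5$ in $\Gamma_0$. We define $\Lambda_1\subset\Lambda_0$ as the preimage of a Sylow $2$-subgroup of $\Lambda_0/\Gamma_1$. Then $\Lambda_i/\Gamma_i\cong G$ for $i=1,2$. Put
\[
S_i=\Gamma_i\backslash\m H^2,\qquad X_i=\Lambda_i\backslash\m H^2 .
\]
The surface $S_1$ is the fake quadric with an automorphism of order $10$ described in \cite{DzRo}.

\begin{proposition}\label{arith}
The surfaces $X_1$ and $X_2$ are admissible, lie in $\mathcal M_2^1$, and are not isomorphic. On $X_1$ the class $\epsilon$ is even.
\end{proposition}

\begin{proof}
\textbf{Step 1: The $S_i$ are fake quadrics.}
The fields $\m K(\sqrt{-1})$ and $\m K(\sqrt{-3})$ do not embed in $B$, since $\sqrt5$ splits in the first and $2$ in the second. So the nontrivial torsion elements of $\Gamma_0$ have order $5$. None lies in $\Gamma_1$, which embeds in a pro-$2$ group. None lies in $\Gamma'$, because $3$ is inert in the fifth cyclotomic field. An involution in $\Gamma_2\setminus\Gamma'$ would generate $\m K(\sqrt{-3})$. Hence $\Gamma_1$ and $\Gamma_2$ are torsion free.

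The Euler characteristic of $\Gamma_0$ is $2\zeta_{\m K}(-1)(4-1)(5-1)=\frac45$, and $[\Gamma_0:\Gamma']=10$. So $e(S_i)=4$ and $K_{S_i}^2=8$. Compact irreducible quotients of $\m H^2$ are regular \cite{MS}, hence $p_g(S_i)=0$.

\step{Step 2: The singularities.}
The involutions of $G$ preserve the factors. By irreducibility they act as $-1$ on the tangent space at each fixed point. The elements of order $4$ exchange the factors, so their eigenvalues at a fixed point are $\pm\sqrt{-1}$. Thus all stabilizers are cyclic. By the holomorphic Lefschetz formula these elements have four and two fixed points, respectively. It follows that $X_i$ is a Godeaux surface with singular set $2\mathsf A_1+2\mathsf A_3$.

\step{Step 3: The torsion group.}
Each $\Gamma_i$ has a subgroup of index $2$ which is normal in $\Lambda_i$. For $i=2$ take $\Gamma'$. For $i=1$, the group $\Gamma_1$ maps onto $(1+\mathfrak P)/(1+\mathfrak P^2)\cong\m F_{16}$, and so the $2$-group $G$ fixes a nonzero element of $H^1(\Gamma_1,\m F_2)$.

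The corresponding double cover of $S_i$ has $p_g=1$. The group $\Lambda_i$ acts on its $2$-form through a nontrivial character $\eta$ of $2$-power order. If $\lambda\in\Lambda_i$ has a fixed point, the Lefschetz formula shows that $1+\eta(\lambda)$ is real and positive, so $\eta(\lambda)=1$. Hence the torsion group of $X_i$ has even order.

The action of $\Lambda_i$ on the line $\mathfrak Q/\mathfrak Q^2$ is semilinear over $\m F_{25}$. Dividing by cubes, we get a homomorphism
\[
\Lambda_i\longrightarrow\m F_{25}^*\rtimes\m Z/2\longrightarrow\mathfrak S_3 .
\]
Its sign is the first component of $\phi$, and its image contains the elements of order $3$ by strong approximation. The sign defines a double cover $W\to X_i$, which is a quotient of $S_i$ and has $K_W^2=2$, $p_g=0$. As the stabilizers are $2$-groups, the resulting triple cover of $W$ is \'etale. It gives a line bundle $\tau$ of order $3$, inverted by the involution of $W$.

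The torsion group of $X_i$ injects in that of $W$, and its image does not contain $\tau$. The torsion group of a numerical Campedelli surface has order at most $9$ \cite{MP}. So the torsion group of $X_i$ is $\m Z/2$. Thus $X_i$ is admissible, and $X_i\in\mathcal M_2^1$ by Lemma~\ref{S3}.

\step{Step 4: Distinguishing the surfaces.}
An isomorphism $X_1\cong X_2$ would lift to an automorphism of $\m H^2$ conjugating $\Lambda_1$ to $\Lambda_2$. This automorphism commensurates $\Gamma_0$, so it preserves $B$ and lies in $\mathcal G$. But $\Lambda_2$ stabilizes an edge of the Bruhat--Tits tree at $3$, while $\Gamma_1$ is dense in $\mathrm{PSL}_2(\m Z_3[\sqrt5])$ and stabilizes no edge. So $X_1\not\cong X_2$.

Finally, $\Lambda_1$ acts on the ring $\mathcal O/\mathfrak P^2$, whose automorphism group is $\m F_{16}\rtimes(\m F_{16}^*\rtimes\m Z/4)$. Its image is a Sylow $2$-subgroup, which is isomorphic to $\m Z/2\wr\m Z/4$ by the normal basis theorem.

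The sum of the four coordinates is a character of this wreath product. It vanishes on every element of order $4$ lying over a generator of $\m Z/4$. It therefore defines a nonzero class in $\mathcal T[2]$ which is Cartier at both $\mathsf A_3$ points, and this class is $\eta$ by Lemma~\ref{basic}(b). The character $\m Z/4\to\m Z/2$ represents $\epsilon$. In the quotient $\m Z/2\wr\m Z/2$, the character $\eta$ is a transfer from the kernel of $\epsilon$. Hence $\eta\epsilon=0$, and $\epsilon$ is even.
\end{proof}

\section{The fake quadrics are quaternionic}

\begin{theorem}\label{main}
The family $\mathcal M_2^1$ contains exactly two admissible surfaces, namely $\Lambda_1\backslash\m H^2$ and $\Lambda_2\backslash\m H^2$. Their \'etale double covers are the normalizations of the octics given by \eqref{fam} and \eqref{octic} with
\[
(t,q)=(5,-1)\qquad\text{and}\qquad(t,q)=\left(-\tfrac53,-\tfrac83\right),
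\]
respectively. The eight fake quadrics of \cite{BR1}, which include the one of \cite{Ri}, are the surfaces $\Gamma\backslash\m H^2$, where $\Gamma$ runs over the torsion free normal subgroups of $\Lambda_1$ and $\Lambda_2$ with quotient $\m Z/2\times\m Z/4$. In particular they are all uniformized by the bidisk, and their fundamental groups are commensurable irreducible arithmetic lattices.
\end{theorem}

\begin{proof}
By Propositions \ref{family} and \ref{two}, there are at most two admissible surfaces in $\mathcal M_2^1$, and they are distinguished by the parity of $\epsilon$. Proposition~\ref{arith} provides two, the first with $\epsilon$ even. This proves the first two assertions.

The two Godeaux surfaces of \cite{Ri,BR1} are non-isomorphic, admissible and lie in $\mathcal M_2^1$. So they are $X_1$ and $X_2$. The smooth locus of $X_i$ has fundamental group $\Lambda_i$. Hence the smooth $G$-covers of $X_i$ branched only at the singular points are the surfaces $\Gamma\backslash\m H^2$ in the statement.

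These covers correspond to the subgroups of $\mathcal T$ of order $8$ which map onto every local class group. By Lemma~\ref{basic}, these are the four complements of $\langle\eta\rangle$. We obtain eight covers in total, and the eight pairwise non-isomorphic surfaces of \cite{BR1} exhaust them.
\end{proof}

\begin{remark}
One of the eight bicanonical models in \cite{BR1} is therefore the D\v zambi\'c--Roulleau surface $S_1$, on which the group $\Lambda_0/\Gamma_1$ of order $40$ acts. We have not matched the eight lattices with the numbering used in \cite{BR1}. We also do not classify the Godeaux surfaces with singular set $2\mathsf A_1+2\mathsf A_3$ outside $\mathcal M_2^1$. By \cite{BR2}, they are not all bidisk quotients.
\end{remark}

\end{document}
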